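\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\Fun}{\mathbf{Fun}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ul}{\underline}

\title[Equivariant model categories inside presheaf categories]
{Equivariant model categories as subcategories of presheaf categories}
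\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guillou, May, and Rubin proved a form of Elmendorf's theorem for actions of
a Hopf group $G$ in an enriched model category. We give a short proof of
their theorem, in its full generality, by regarding the $G$-objects as a
full subcategory of the orbit presheaves. The hypothesis of the theorem then
says that attaching cells does not lead out of this subcategory. The proof
uses neither the comultiplication nor the antipode of $G$, and it needs no
computation of the unit of the adjunction. When the hypothesis holds for
relative cell complexes, the same argument also yields the model structure
on $G$-objects, by restriction.
\end{abstract}

\maketitle

\tableofcontents

Elmendorf's theorem \cite{E} recovers the homotopy theory of $G$-spaces from
that of presheaves on the orbit category. Model categorical versions are due
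to Dwyer and Kan \cite{DK}, Piacenza \cite{Pia}, and Stephan \cite{St},
among others. Our subject is the version of Guillou, May, and Rubin
\cite[Theorem 3.14]{GMR}, in which a Hopf group $G$ in a monoidal model
category $\sV$ acts on the objects of a $\sV$-model category $\sM$. We
reprove it as Theorem~\ref{main}, along with the existence of the two model
structures that it compares. No result of \cite{GMR} is used.

The proofs in \cite{GMR} and \cite[Theorem 2.10]{St} work in two categories
at once. Each category receives its model structure separately, the unit of
the adjunction between them is computed on cells, and cell complexes are
carried back and forth. The briefest argument of this kind that we know is
the one given for based $G$-spaces by Kong, May, and Zou
\cite[Proposition 8.2]{KMZ}. We shall stay inside the presheaf category.
The idea is explained for spaces in \S\ref{pre}.

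The categorical input is in \S\ref{cat}. It amounts to two applications of
the Yoneda lemma. They replace the route of \cite[\S2]{GMR} through diagonal
actions, induction, and an untwisting isomorphism built from the antipode.
The model theory is in \S\ref{model}, where one lemma does the work: a
cofibration that starts in the subcategory of $G$-objects ends there.
Applied to the initial object, the lemma gives the Quillen equivalence.
Applied to all objects, when its hypothesis allows that, it shows that the
model structure on presheaves restricts to $G$-objects. The smallness and
acyclicity conditions for $G$-objects, which are assumed in
\cite[Theorem 3.7]{GMR} and checked afresh in each application there, are
then automatic. We illustrate this in \S\ref{simp} with actions of arbitrary
simplicial groups. The proof of the main theorem ends with \S\ref{equiv},
and what follows it is supplementary.

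We do not eliminate the induction over cells. The hypothesis is about cell
complexes, and we pass through the stages of one, as the earlier proofs do.
In the final comparison step, which was already short, the saving is
therefore modest: the computation of the unit disappears. The larger saving
is in the categorical and model theoretic work on which that step rested.

The ingredients have precedents. The fixed point functor is described as a
Kan extension in \cite[\S6.5]{GMR}. Its full faithfulness is noted in
\cite[\S1]{GMR} and \cite[Lemma 2.9]{St}, and transfer along a set of
adjunctions is used in \cite[Appendix A]{St}. That cofibrant presheaves come
from $G$-objects is also the conclusion of the earlier proofs; see
\cite[\S III.1]{MM} for spaces. The idea of passing to a reflective
subcategory that contains the cofibrant objects is borrowed from the work of
Raptis on posets \cite{Ra}; see also Bruckner \cite{Br}. Our contribution is
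to make that idea carry the equivariant theory.

\section{Preamble: $G$-spaces as presheaves}\label{pre}

Let $G$ be a topological group. A $G$-space $A$ determines the presheaf
$G/H\mapsto A^H$, and a map between two such presheaves is the same thing as
a $G$-map between their values at $G/e$. We may therefore think of
$G$-spaces as a full subcategory of presheaves. Since
$(G/H\times D^n)^K=(G/H)^K\times D^n$, the equivariant cells are precisely
the presheaf cells. Since fixed points commute with cell attachments, it
makes no difference in which category a cell is attached to a $G$-space.

Thus a presheaf obtained from a $G$-space by attaching cells is again a
$G$-space. If we start from the empty space, we find that all cofibrant
presheaves are $G$-spaces, and this is the Quillen equivalence. If we start
from an arbitrary $G$-space, we find that factoring a $G$-map in the
presheaf category factors it through a $G$-space, and this is the model
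structure. The general argument is the same.

\section{Actions and their fixed point presheaves}\label{cat}

\subsection{Orbits and fixed points}

Let $(\sV,\otimes,I)$ be a bicomplete closed symmetric monoidal category.
Let $\sM$ be a $\sV$-bicomplete $\sV$-category, with tensors $V\odot M$ and
cotensors $F(V,M)$. Hom objects in $\sV$ are underlined, and $\Fun$ denotes
a category of $\sV$-functors. For a small $\sV$-category $\sC$ and a
$\sV$-functor $W\colon\sC\to\sV$, put $(W\odot M)(c)=W(c)\odot M$. The
functor
\[ W\odot(-)\colon \sM\longrightarrow\Fun(\sC,\sM) \]
has a right $\sV$-adjoint, the weighted limit $\{W,-\}$, and the Yoneda
lemma gives $\{\ul{\sC}(c,-),X\}\cong X(c)$ \cite[Chapter 3]{Kelly}.

A \emph{Hopf group} $G$ is a group object in the category of cocommutative
comonoids in $\sV$. Fix one, and fix a set $\sF$ of subgroups that contains
the trivial subgroup $e=I$. All that we use is that $G$ is a monoid in $\sV$
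and that each $H\in\sF$ comes with maps of monoids $H\to G$ and
$\varepsilon\colon H\to I$.

Viewing $G$ as a $\sV$-category with one object, let $G\sM=\Fun(G,\sM)$ be
the category of $G$-objects. The orbit $G/H\in G\sV$ is the coequalizer of
the maps $G\otimes H\rightrightarrows G$ given by multiplication and by
$\id\otimes\varepsilon$. For $A\in G\sM$, the fixed point object $A^H\in\sM$
is the equalizer of the maps $A\rightrightarrows F(H,A)$ given by the action
and by $\varepsilon$.

\begin{lem}\label{fix}
The functor $(-)^H$ is right adjoint to $G/H\odot(-)$. That is,
$A^H\cong\{G/H,A\}$ naturally in $A$.
\end{lem}

\begin{proof}
The $G$-object $G/H\odot M$ is the coequalizer of
$(G\otimes H)\odot M\rightrightarrows G\odot M$, and these are the free
$G$-objects on $H\odot M$ and $M$. A $G$-map $G/H\odot M\to A$ is therefore
a map $M\to A$ for which the two maps $H\odot M\to A$ given by the action
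and by $\varepsilon$ agree. This is the same as a map $M\to A^H$.
\end{proof}

\subsection{The subcategory of fixed point presheaves}

Let $\sO_\sF$ be the full $\sV$-subcategory of $G\sV$ on the orbits $G/H$
with $H\in\sF$, and let $\sP=\Fun(\sO_\sF^{op},\sM)$. Define
\[ \bT\colon\sP\rightleftarrows G\sM\colon\bU
\qquad\text{by}\qquad \bT X=X(G/e),\quad (\bU A)(G/H)=\{G/H,A\}\cong A^H. \]
Let $\sR\subset\sP$ be the full subcategory of presheaves isomorphic to some
$\bU A$.

\begin{lem}\label{refl}
The pair $(\bT,\bU)$ is a $\sV$-adjunction, and $\bU$ is fully faithful.
Consequently $\sR$ is closed under retracts, and the unit
$\eta\colon X\to\bU\bT X$ is invertible for $X\in\sR$.
\end{lem}

\begin{proof}
Recall that restriction along a $\sV$-functor $k\colon\sC\to\sD$ of small
$\sV$-categories has a right $\sV$-adjoint
$(\Ran_kA)(d)=\{\ul{\sD}(d,k-),A\}$, and that the counit is invertible if
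$k$ is fully faithful \cite[\S\S4.1--4.4]{Kelly}. The Yoneda embedding of
the one-object category $G$ is a fully faithful $k\colon G\to\sO_\sF^{op}$
with value $G/e=G$. Restriction along it is $\bT$. The weight in the formula
for $(\Ran_kA)(G/H)$ is $\ul{G\sV}(G,G/H)\cong G/H$, so $\Ran_k=\bU$. Thus
the counit is invertible, $\bU$ is fully faithful, and a triangle identity
gives the claim about $\eta$. A retract of $\bU A$ is the equalizer of the
identity and an idempotent. It lies in $\sR$ because $\bU$ is full and
preserves equalizers.
\end{proof}

\section{Equivariant model categories inside presheaf categories}
\label{model}

\subsection{Standing assumptions and the two model structures}

From now on, $\sV$ is a monoidal model category with cofibrant unit, and
$\sM$ is a cofibrantly generated $\sV$-model category with generating sets
$\cI$ and $\cJ$. Weak equivalences and fibrations in $\sP$ are defined
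levelwise. A $G$-map $f$ is an \emph{$\sF$-equivalence} or an
\emph{$\sF$-fibration} if $\bU f$ is a level equivalence or a level
fibration.

Let $Y_H\colon\sO_\sF^{op}\to\sV$ be the presheaf represented by $G/H$, so
that $Y_H(G/K)\cong(G/H)^K$. With $H$ ranging over $\sF$ and $i$ over $\cI$,
put
\[ \cI_{\sP}=\{Y_H\odot i\}\qquad\text{and}\qquad \cI_G=\{G/H\odot i\}, \]
and define $\cJ_\sP$ and $\cJ_G$ from $\cJ$ in the same way. A relative cell
complex is a transfinite composite of pushouts of coproducts of maps in a
given set. The hypotheses of \cite[Theorems 3.12 and 3.7]{GMR} are,
respectively, the following.
\begin{enumerate}
\item[(P)] The sets $\cI_\sP$ and $\cJ_\sP$ admit the small object argument,
and relative $\cJ_\sP$-cell complexes are level equivalences.
\item[(G)] The sets $\cI_G$ and $\cJ_G$ admit the small object argument, and
relative $\cJ_G$-cell complexes are $\sF$-equivalences.
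\end{enumerate}

\begin{prop}\label{transfer}
Under {\rm(P)}, $\sP$ is a $\sV$-model category, cofibrantly generated by
$\cI_\sP$ and $\cJ_\sP$. Under {\rm(G)}, $G\sM$ is a $\sV$-model category,
cofibrantly generated by $\cI_G$ and $\cJ_G$. Each is right proper if $\sM$
is.
\end{prop}

\begin{proof}
We use Kan's transfer theorem \cite[Theorem 11.3.2]{Hi}. Let
$L\colon\sM'\rightleftarrows\sN\colon R$ be an adjunction, where $\sN$ is
bicomplete and $\sM'$ is cofibrantly generated by $\cI'$ and $\cJ'$. Suppose
that $L\cI'$ and $L\cJ'$ admit the small object argument and that $R$ takes
relative $L\cJ'$-cell complexes to weak equivalences. The theorem says that
$L\cI'$ and $L\cJ'$ generate a model structure on $\sN$ whose weak
equivalences and fibrations are created by $R$.

In both of our cases, the two classes are created by functors $\{W_H,-\}$,
with $W_H=Y_H$ or $W_H=G/H$. Take $\sM'=\prod_{\sF}\sM$, which is generated
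by the maps of $\cI$ and $\cJ$ placed in a single factor
\cite[Proposition 11.1.10]{Hi}, and take $L(M_H)=\coprod_H W_H\odot M_H$.
Kan's hypotheses are then (P) or (G). Right properness and the cotensor form
of the $\sV$-model axiom involve only weak equivalences, fibrations,
pullbacks, and cotensors. They are inherited from $\sM$ because the right
$\sV$-adjoints $\{W_H,-\}$ preserve pullbacks and cotensors. The unit axiom
is automatic since $I$ is cofibrant.
\end{proof}

\subsection{The Quillen equivalence}\label{equiv}

For $M\in\sM$, the $\sV$-functor $(-)\odot M$ gives maps
\[ \ul{G\sV}(G/K,G/H)\longrightarrow\ul{G\sM}(G/K\odot M,G/H\odot M)
\cong\ul{\sM}\big(M,(G/H\odot M)^K\big). \]
Their adjoints are the canonical maps
$(G/H)^K\odot M\to(G/H\odot M)^K$. By construction, these are the components
of a map of presheaves $Y_H\odot M\to\bU(G/H\odot M)$ that is natural in
$M$.

\begin{defn}\label{cell}
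We say that \emph{fixed points are cellular at} a $G$-object $A$ if the
following hold for all $H,K\in\sF$.
\begin{enumerate}[(i)]
\item The canonical map $(G/H)^K\odot M\to(G/H\odot M)^K$ is invertible
whenever $M$ is the source or target of a map in $\cI$.
\item The functor $(-)^K$ preserves the coproducts, pushouts, and directed
colimits used to build relative $\cI_G$-cell complexes with source $A$.
\end{enumerate}
\end{defn}

The preservation hypothesis of \cite[Theorem 3.14]{GMR} is the case
$A=\varnothing$. Condition (i) says that $Y_H\odot i\cong\bU(G/H\odot i)$
for $i\in\cI$. Since colimits in $\sP$ are levelwise, condition (ii) says
that $\bU$ preserves the colimits in question.

\begin{lem}\label{key}
Assume {\rm(P)}, and suppose that fixed points are cellular at $A$. If
$\bU A\to X$ is a cofibration in $\sP$, then $X\in\sR$.
\end{lem}

\begin{proof}
Since $\sR$ is closed under retracts, we may assume that the cofibration is
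a relative $\cI_\sP$-cell complex, with stages $X_\alpha$. We claim that it
is obtained, up to isomorphism, by applying $\bU$ to a relative $\cI_G$-cell
complex with stages $A_\alpha$, starting from $A_0=A$. Suppose that
$X_\alpha\cong\bU A_\alpha$. By (i), the next cells are images under $\bU$
of maps in $\cI_G$. As $\bU$ is full, their attaching maps are images of
$G$-maps into $A_\alpha$. Use these $G$-maps to form $A_{\alpha+1}$. Then
$X_{\alpha+1}\cong\bU A_{\alpha+1}$ under $X_\alpha$, by (ii). At a limit
ordinal, pass to colimits and use (ii) again.
\end{proof}

\begin{thm}[Guillou--May--Rubin]\label{main}
Assume {\rm(P)} and {\rm(G)}. Then
\[ \bT\colon\Fun(\sO_\sF^{op},\sM)\rightleftarrows G\sM\colon\bU \]
is a Quillen $\sV$-adjunction. If fixed points are cellular at
$\varnothing$, it is a Quillen equivalence.
\end{thm}

\begin{proof}
By definition, $\bU$ creates weak equivalences and fibrations, and this
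gives the first statement. The presheaf $\bU\varnothing$ is initial, because
each equalizer $\varnothing^H\to\varnothing$ is both monic and split epic.
By Lemma~\ref{key}, every cofibrant $X$ therefore lies in $\sR$, so that
$\eta_X$ is invertible. Hence a $G$-map $f\colon\bT X\to B$ is an
$\sF$-equivalence exactly when its adjoint $\bU f\circ\eta_X$ is a level
equivalence.
\end{proof}

\begin{rem}
One may prefer to attach a single cell at each stage or, in a compactly
generated setting, to allow only complexes of length $\omega$. The proof of
Lemma~\ref{key} keeps the shape of a complex, so it applies to either
convention, provided that the cofibrations of $\sP$ are retracts of
complexes of the chosen kind.
\end{rem}

\subsection{Restriction of the level model structure}

The definition of a very $\sM$-good set $\sF$ in \cite[Definition 3.2]{GMR}
includes cellularity at every $G$-object. Under that condition, no second
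model structure has to be constructed.

\begin{thm}\label{restrict}
Assume {\rm(P)}, and suppose that fixed points are cellular at every
$G$-object. Then the model structure on $\sP$ restricts along $\bU$ to a
model structure on $G\sM$, which is left proper if $\sP$ is. Moreover,
{\rm(G)} holds, so that Theorem~\ref{main} applies.
\end{thm}

\begin{proof}
Identify the bicomplete category $G\sM$ with $\sR$, and give it the three
classes of maps of $\sP$. The retract, two out of three, and lifting axioms
pass to any full subcategory. In both factorizations in $\sP$ of a map of
$\sR$, the first map is a cofibration, so the middle object lies in $\sR$ by
Lemma~\ref{key}. Thus $G\sM$ is a model category.

The same lemma shows that pushouts and transfinite composites of
cofibrations of $\sR$, when formed in $\sP$, remain in $\sR$. So $\bU$
preserves them, and left properness is inherited.

By Lemma~\ref{fix}, the maps in $\cI_G$ and $\cJ_G$ have the lifting
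properties that make them cofibrations and acyclic cofibrations,
respectively. The same then holds for relative cell complexes, which gives
the acyclicity in (G). For smallness, use
$G\sM(G/H\odot M,A)\cong\sP(Y_H\odot M,\bU A)$ and the preservation of
transfinite composites just proved. It then suffices that the sources of
$\cI_\sP$ and $\cJ_\sP$ be small relative to all cofibrations and all
acyclic cofibrations, respectively. This is true in any cofibrantly
generated model category \cite[Proposition 2.1.16]{Ho}.
\end{proof}

\begin{rem}\label{good}
Suppose that $\sM$ is left proper and that $\sF$ is $\sM$-good, meaning that
the functors $(G/H)^K\odot(-)$ preserve cofibrations. Then the maps in
$\cI_\sP$, and hence all cofibrations of $\sP$, are levelwise cofibrations.
Since pushouts are levelwise, $\sP$ is left proper.
\end{rem}

\section{Equivariant simplicial sets}\label{simp}

Let $\sV=\sM$ be the category of simplicial sets, and let $G$ be any
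simplicial group. Condition (P) holds because evaluation preserves colimits,
finite simplicial sets are compact, and the maps in $\cJ_\sP$ are levelwise
anodyne. Condition (i) of Definition~\ref{cell} holds because fixed points
commute with products. Fixed points also commute with coproducts and with
increasing unions, since whether a simplex lies in $Z^K$ can be decided in
any $G$-subcomplex of $Z$ that contains it. Only pushouts remain.

\begin{lem}\label{push}
For any simplicial subgroup $K$ of $G$, the functor $(-)^K$ preserves
pushouts along monomorphisms.
\end{lem}

\begin{proof}
An $n$-simplex $x$ of a $G$-object $Z$ lies in $Z^K$ if and only if $K_q$
fixes $\phi^*x$ for every $\phi\colon[q]\to[n]$. It is enough to test
surjective $\phi$. Indeed, by adjoining to $[q]$ one element for each value
that $\phi$ misses, we can write $\phi=\sigma\delta$, with
$\delta\colon[q]\to[m]$ injective and $\sigma\colon[m]\to[n]$ surjective.
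The homomorphism $\delta^*\colon K_m\to K_q$ is onto, since $\delta$ has a
left inverse. So if $K_m$ fixes $\sigma^*x$, then $K_q$ fixes $\phi^*x$.

Now let $Z=C\cup_AB$ with $A\subset B$. Then $Z_n=C_n\amalg(B_n-A_n)$ as a
$G_n$-set. If $\sigma$ is surjective, it has a section, so $\sigma^*b\in A$
implies $b\in A$. Thus $\sigma^*$ respects the decomposition, and
\[ (Z^K)_n=(C^K)_n\amalg\big((B^K)_n-(A^K)_n\big). \qedhere \]
\end{proof}

Theorems~\ref{restrict} and~\ref{main} now give the $\sF$-model structure on
$G$-simplicial sets and its Quillen equivalence with orbit presheaves. It is
proper by Proposition~\ref{transfer} and Remark~\ref{good}. Results of this
type go back to \cite{DK}. In \cite[\S5]{GMR}, $G$ is required to be
discrete on account of Counterexample 5.3 there, which asserts, without
specifying the groups, that such a pushout can fail to be preserved.
Lemma~\ref{push} shows that this failure does not occur.

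\begin{thebibliography}{99}

\bibitem{Br} R. Bruckner, \emph{A model structure on the category of small
acyclic categories}, arXiv:1508.00992.

\bibitem{DK} W.\,G. Dwyer and D.\,M. Kan, \emph{Singular functors and
realization functors}, Indag. Math. \textbf{46} (1984), 147--153.

\bibitem{E} A.\,D. Elmendorf, \emph{Systems of fixed point sets}, Trans.
Amer. Math. Soc. \textbf{277} (1983), 275--284.

\bibitem{GMR} B. Guillou, J.\,P. May, and J. Rubin, \emph{Enriched model
categories in equivariant contexts}, Homology Homotopy Appl. \textbf{21}
(2019), 213--246; arXiv:1307.4488. Numbering follows the arXiv version.

\bibitem{Hi} P.\,S. Hirschhorn, \emph{Model categories and their
localizations}, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

\bibitem{Ho} M. Hovey, \emph{Model categories}, Math. Surveys Monogr. 63,
Amer. Math. Soc., 1999.

\bibitem{Kelly} G.\,M. Kelly, \emph{Basic concepts of enriched category
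theory}, London Math. Soc. Lecture Note Ser. 64, Cambridge Univ. Press,
1982.

\bibitem{KMZ} H.\,J. Kong, J.\,P. May, and F. Zou, \emph{Group completions
and the homotopical monadicity theorem}, arXiv:2402.03649.

\bibitem{MM} M.\,A. Mandell and J.\,P. May, \emph{Equivariant orthogonal
spectra and $S$-modules}, Mem. Amer. Math. Soc. \textbf{159} (2002),
no.~755.

\bibitem{Pia} R.\,J. Piacenza, \emph{Homotopy theory of diagrams and
CW-complexes over a category}, Canad. J. Math. \textbf{43} (1991), 814--824.

\bibitem{Ra} G. Raptis, \emph{Homotopy theory of posets}, Homology Homotopy
Appl. \textbf{12} (2010), no.~2, 211--230.

\bibitem{St} M. Stephan, \emph{On equivariant homotopy theory for model
categories}, Homology Homotopy Appl. \textbf{18} (2016), no.~2, 183--208;
arXiv:1308.0856.

\end{thebibliography}

\end{document}
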